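\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\pa}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Str}{\operatorname{Str}}
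\newcommand{\str}{\operatorname{str}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Local families index by trace class methods]{A trace class proof of the local families index formula on punctured Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local index formula of Albin and Rochon for the $\db$-operators on the universal curve over the Teichm\"uller space $T_{g,n}$. It is obtained as an identity of forms, in all degrees and with the original transgression term. In positive form degree, the heat operator of the Bismut superconnection is shown to be of trace class, so that no renormalized trace, boundary calculus or eta form is needed. The contribution of a cusp is read off from the holonomy of the short loops around it.
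\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $p:\cT_{g,n}\to T_{g,n}$, with $2g+n\ge3$, be the universal family of marked Riemann surfaces of genus $g$ with $n$ punctures. Give each fibre its complete hyperbolic metric, and let $K=T_v^{-1}$ be the vertical canonical bundle. For $\ell\in\bbZ$, the $L^2$ kernels and cokernels of the fibrewise operators $\db_\ell$ on $K^\ell$ are vector bundles with natural connections. The difference of their Chern character forms is denoted by $\Ch(\Ind\db_\ell)$.

For $n=0$ this form is computed by Bismut's local families index theorem \cite{Bismut,BGV}. For $n>0$ the cusps contribute. Takhtajan and Zograf \cite{TZ} found their contribution in degree two. Weng \cite{Weng} and Wolpert \cite{Wolpert2} related it to the cotangent lines at the punctures, whose canonical Chern forms $e_1,\dots,e_n$ were introduced in \cite{Wolpert2}. Finski \cite{Finski} later gave another approach to the degree two formula, valid for more general metrics and for degenerating fibres. The formula in all degrees is the main theorem of Albin and Rochon \cite{AR2}:
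\begin{multline}\label{main}
\Ch(\Ind\db_\ell)=\int_{\cT_{g,n}/T_{g,n}}\Ch(T_v^{-\ell})\Td(T_v)+\frac n2\sign\Big(\frac12-\ell\Big)\\
-\sum_{\nu=1}^n\Big(\frac1{2\tanh(e_\nu/2)}-\frac1{e_\nu}\Big)
-(2\pi i)^{-\frac N2}\,d\int_0^\infty\Str\Big(\frac{\pa\bbA_t}{\pa t}e^{-\bbA_t^2}\Big)dt .
\end{multline}
Here $\bbA_t$ is the rescaled Bismut superconnection, $N$ is the form degree, and the function of $e_\nu$ stands for its Taylor series.

Their proof, the only one we know of, specializes the families index theorem for fibred hyperbolic cusps \cite{AR1}. That theorem rests on Vaillant's construction of the resolvent and the heat kernel \cite{Vaillant}. Since the heat operator is not of trace class, it uses a renormalized trace, and it involves the eta forms of two boundary families. One of these is then evaluated by a theorem of Zhang \cite{Zhang}.

The purpose of this paper is to prove \eqref{main} without any of these tools. There are two observations.

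The first is that \textbf{the trace class property fails only in degree zero}. In a cusp with metric $(dx^2+dy^2)/y^2$, parallel transport along the base is asymptotically a rotation, and its generator $\pa_x$ has length $1/y$. This decay makes the part of $e^{-\bbA_t^2}$ of positive degree trace class. In positive degree, the transgression formula therefore has no boundary term, and the limit $t\to\infty$ needs only a spectral gap. In degree zero, \eqref{main} is the classical Riemann--Roch theorem.

The second is that \textbf{the cusp term comes from the leading heat coefficient}. The ordinary Hadamard parametrix, summed over the Fuchsian group, approximates the positive degree part of the heat operator in trace norm. The identity element gives the fibre integral. The loop winding $m$ times around a cusp contributes only through its holonomy, and a Gaussian integral gives $(2\pi im)^{-1}-(2\pi im+e_\nu)^{-1}$. Summing over $m\neq0$ produces the hyperbolic cotangent.

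Apart from Riemann--Roch, the only index theorem we use is Bismut's pointwise identity for heat coefficients, which is already needed when $n=0$ and says nothing about cusps. The argument exploits the special geometry at hand, and does not replace the general theorem of \cite{AR1}.

Several ingredients are borrowed. The separation into identity and parabolic terms goes back to Selberg \cite{Selberg}, and summation over the Fuchsian group underlies \cite{TZ}. Trace class differences of heat operators on surfaces with cusps appear in M\"uller's work \cite{Muller}. The same series over $m$ arises by Poisson summation in the computation of the eta form of a circle bundle; see \cite{Zhang} and \cite[Appendix E]{vB}. Our large time argument is a resolvent version of the Berline--Vergne argument in \cite[Chapter 9]{BGV}, and the auxiliary odd variable used at small time is taken from \cite[\S10.5]{BGV}.

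In \S\ref{s.con} we put the canonical connection in normal form near a puncture. In \S\ref{s.sup} we write down the superconnection there and settle degree zero. The trace class property is established in \S\ref{s.tr}. The large and small time limits are computed in \S\ref{s.large} and \S\ref{s.small}, and combined in \S\ref{s.formula} to give Theorem~\ref{thm}.

\numberwithin{equation}{section}

\section{The canonical connection near a puncture}\label{s.con}

Write $M=\cT_{g,n}$ and $B=T_{g,n}$. We use the following classical facts \cite{AB,Bers}. The space $M$ is the complement of $n$ disjoint holomorphic sections in a holomorphic family of compact Riemann surfaces, and the uniformization of the fibres depends smoothly on the base point. In holomorphic coordinates $(b,w)$, with $b$ a coordinate on $B$, write the hyperbolic metric as $e^\phi|dw|^2$. The Chern connection of $K$ has curvature $-i\omega$, where
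\[
\omega=i\pa\db\phi .
\]
This closed form on $M$ restricts to the area form $dA$ on each fibre.

A tangent vector at $[\Sigma]\in B$ is a harmonic Beltrami differential $\mu$, so that $\mu_w+\phi_w\mu=0$. The quasiconformal maps $f^{\varepsilon\mu}$ with Beltrami coefficient $\varepsilon\mu$ move each point of $\Sigma$ along a holomorphic curve in $M$. The velocities at $\varepsilon=0$ define the horizontal lift of $\mu$ for the \textbf{canonical connection} $\cP$. By Ahlfors' lemma \cite{Ahlfors}, the first variation of $(f^{\varepsilon\mu})^*dA$ at $\varepsilon=0$ vanishes. This has the following well-known consequence (cf.\ \cite[\S5]{Wolpert}).

\begin{lemma}\label{l.kahler}
The horizontal spaces of $\cP$ are $\omega$-orthogonal to the fibres.
\end{lemma}
\begin{proof}
The lift of $\mu$ is $\pa_\varepsilon+a\pa_w$ with $a_{\bar w}=\mu$, and Ahlfors' lemma reads $\phi_\varepsilon+a\phi_w+a_w=0$. Applying $\pa_{\bar w}$ and using $\mu_w+\phi_w\mu=0$ gives $\phi_{\varepsilon\bar w}+a\phi_{w\bar w}=0$.
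\end{proof}

Formula \eqref{main} is local on $B$. We work over a small coordinate ball $U$, with all data defined near its closure. \emph{Every estimate below is uniform in $b\in U$ and holds also for the derivatives in $b$.}

Near the $\nu$th puncture, each fibre has a holomorphic coordinate $z=x+iy$, with $x\in\bbR/\bbZ$, in which the metric is $(dx^2+dy^2)/y^2$. It is unique up to a real translation, and we choose it smoothly in $b$. The regions $y\ge2$ are embedded and disjoint, and we call them the cusps. The function $q=e^{2\pi iz}$ is a fibre coordinate at the puncture. Wolpert's metric on the cotangent line $\cL_\nu\to B$ at that puncture is defined by $\|dq\|=1$, and $e_\nu$ is its Chern form. When only one cusp is considered we write $e=e_\nu$.

A function on a cusp is \textbf{negligible} if it decays faster than every power of $1/y$, together with all its derivatives in $(b,x,y)$. A form or a differential operator is negligible if its coefficients are, and $\equiv$ denotes equality up to negligible terms. Let $\varsigma=dz/(\sqrt2\,y)$, a unit section of $K$.

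\begin{lemma}\label{l.cusp}
For each cusp there is a real one-form $\theta$ on $U$, with $d\theta=e$, such that
\[
\nabla^K\varsigma\equiv-i\,\frac{dx+\theta}{y}\otimes\varsigma,\qquad \xi^H\equiv\xi-\theta(\xi)\pa_x,
\]
where $\xi^H$ is the horizontal lift of a vector field $\xi$ on $U$.
\end{lemma}
\begin{proof}
Choose holomorphic coordinates $(b,w)$ in which the puncture is $w=0$, and put $w=e^{2\pi i\zeta}$. The function $q(b,w)$ is smooth for $w\ne0$ and holomorphic in $w$, with a simple zero at $w=0$. By Cauchy's formula it is smooth across $w=0$. Hence $z=\zeta+h(b,w)$, with $h$ smooth and holomorphic in $w$. Put
\[
h_0(b)=h(b,0),\qquad \theta=-\db h_0-\pa\overline{h_0}.
\]
The holomorphic section $dw$ of $\cL_\nu$ satisfies $\|dw\|^2=e^{4\pi\Im h_0}$. Therefore $e=-2i\pa\db\Im h_0=d\theta$.

A smooth function of $(b,w)$ vanishing at $w=0$ is negligible. Thus $\db z\equiv\db h_0$ on $M$, and $\pa z/\pa\zeta\equiv1$. Since $d\zeta$ is a holomorphic section of $K$, the connection form in the frame $\varsigma$ is, up to negligible terms,
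\[
(\pa-\db)\log y=-\frac iy\,(dx-\db z-\pa\bar z)\equiv-\frac iy\,(dx+\theta).
\]
Differentiating gives
\begin{equation}\label{omega}
\omega\equiv\frac{(dx+\theta)\wedge dy}{y^2}+\frac ey ,
\end{equation}
and the formula for $\xi^H$ follows from Lemma~\ref{l.kahler}.
\end{proof}

In particular, $e_\nu$ is also the curvature form of the connection $dx+\theta$ induced by $\cP$ on the circles at infinity. This is the other description of $e_\nu$ used in \cite{AR2}.

\section{The Bismut superconnection and the numerical index}\label{s.sup}

Fix $\ell\in\bbZ$. Let $E=E^+\oplus E^-$ with $E^+=K^\ell$ and $E^-=\overline K\otimes K^\ell$, and let
\[
D=\sqrt2\,(\db_\ell+\db_\ell^*).
\]
The fibres are complete, so $D$ and its powers are essentially self-adjoint \cite{Chernoff}. By Lemma~\ref{l.kahler}, $\omega$ and $\cP$ form a K\"ahler fibration. For such a fibration, the vertical Levi-Civita connection is the Chern connection of $T_v$ \cite[Theorem 1.7]{BGS}; this is a local statement. Thus $E$ is a Clifford module, the Chern connection of $K$ induces a Clifford connection $\nabla^E$, and
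\begin{equation}\label{todd}
\widehat A(M/B)\Ch(E/S)=\Ch(T_v^{-\ell})\Td(T_v).
\end{equation}
Characteristic forms are normalized so that $\Ch=(2\pi i)^{-N/2}\Tr e^{-\nabla^2}$.

Horizontal lifts preserve $dA$, so no mean curvature term is needed in the \textbf{Bismut superconnection} \cite[Proposition 10.15]{BGV}, which is
\[
\bbA_t=t^{\frac12}D+\nabla-\frac{c(\Omega)}{4t^{1/2}},\qquad
\nabla_\xi=\nabla^E_{\xi^H},\qquad \Omega(\xi,\eta)=-[\xi^H,\eta^H]^{\mathrm{vert}} .
\]
We put $\bbA=\bbA_1$, $\cF=\bbA^2$ and $\dot\bbA_t=\pa\bbA_t/\pa t$. If $\delta_t$ multiplies forms of degree $k$ by $t^{-k/2}$, then
\begin{equation}\label{scale}
\bbA_t^2=t\,\delta_t\cF,\qquad \dot\bbA_t=t^{-\frac12}\delta_t\dot\bbA_1,\qquad \dot\bbA_1=\tfrac12D+\tfrac18c(\Omega).
\end{equation}

In a cusp we use the frame $(\varsigma^\ell,\bar\varsigma\otimes\varsigma^\ell)$ of $E$. Then $D=c_1(y\pa_x-i\kappa)+c_2\,y\pa_y$, where
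\[
c_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
c_2=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
\kappa=\begin{pmatrix}\ell&0\\0&\ell-1\end{pmatrix}.
\]

\begin{lemma}\label{l.model}
In a cusp, with $d$ the exterior derivative on $U$,
\begin{equation}\label{Amodel}
\bbA\equiv D+d-\theta\,\pa_x-\frac{e}{4y}\,c_1 ,
\end{equation}
and $\cF\equiv\cF_e$, where $\cF_e$ is the diagonal operator
\begin{equation}\label{Fmodel}
\cF_e=-\Big(y\pa_x-i\kappa+\frac e{4y}\Big)^2-y^2\pa_y^2+\diag(-\ell,\ell-1)-i\Big(\ell-\frac12\Big)\frac ey .
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{l.cusp} gives $\nabla\equiv d-\theta\pa_x$ and $\Omega\equiv e\,\pa_x$, hence \eqref{Amodel}. The operator $d-\theta\pa_x$ has square $-e\pa_x$ and supercommutes with the other terms of \eqref{Amodel}. With $Y_\pm=y\pa_x-i\kappa\pm e/4y$, multiplying out the matrices gives
\[
(c_1Y_-+c_2\,y\pa_y)^2=-Y_-^2-y^2\pa_y^2+\diag(-\ell,\ell-1)+\frac{ie}{2y}\diag(1,-1).
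\]
Finally, $-Y_-^2-e\pa_x=-Y_+^2-i\kappa e/y$.
\end{proof}

\begin{proposition}\label{p.zero}
The operator $D$ is Fredholm, the dimensions of $\ker\db_\ell$ and $\ker\db_\ell^*$ do not depend on $b$, and \eqref{main} holds in degree zero.
\end{proposition}
\begin{proof}
In a cusp, $D^2$ is given by \eqref{Fmodel} with $e=0$. If $y\ge|\ell|+2$, then $(2\pi ky-\kappa)^2\ge\kappa^2$ for every $k\in\bbZ$. Hardy's inequality gives $-y^2\pa_y^2\ge\frac14$. Expanding in Fourier series in $x$, we obtain
\[
D^2\ge\kappa^2+\tfrac14+\diag(-\ell,\ell-1)=(\ell-\tfrac12)^2>0
\]
on sections supported in this region. Using a cutoff, we get $\|u\|\le C(\|Du\|+\|u\|_{L^2(Z)})$ for all $u$ in the domain of $D$, with $Z$ compact. By Rellich's lemma, $D$ is Fredholm.

A holomorphic section $\sum a_kq^k\,dz^\ell$ is square integrable in a cusp exactly when it involves only $k\ge1$ (if $\ell\ge1$) or only $k\ge0$ (if $\ell\le0$). Let $\Delta$ be the divisor of punctures on the compact surface $\overline\Sigma$. Then $\ker\db_\ell=H^0(L_\ell)$, where
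\[
L_\ell=K_{\overline\Sigma}^\ell\big((\ell-1)\Delta\big)\quad(\ell\ge1),\qquad L_\ell=K_{\overline\Sigma}^\ell(\ell\Delta)\quad(\ell\le0).
\]
Complex conjugation and the metric identify $\ker\db_\ell^*$ with $\ker\db_{1-\ell}$, and $L_\ell\otimes L_{1-\ell}=K_{\overline\Sigma}$. By Riemann--Roch,
\[
\ind\db_\ell=\deg L_\ell+1-g=(\ell-\tfrac12)(2g-2+n)+\tfrac n2\sign(\tfrac12-\ell).
\]
By Gauss--Bonnet, the first term on the right is $(\ell-\frac12)\int_\Sigma\omega/2\pi$, the degree zero part of the fibre integral in \eqref{main}. The second line of \eqref{main} vanishes in degree zero. Finally, one of $L_\ell$, $L_{1-\ell}$ is either trivial for all $b$ or of negative degree. So one of the two dimensions is constant, and hence both are.
\end{proof}

\section{The heat operator in positive degree}\label{s.tr}

Choose a trivialization $p^{-1}(U)\cong U\times\Sigma$, and a trivialization of $E$ in the $U$ direction, which preserve the coordinates $z$ and the above frames in the cusps. They are obtained by radial parallel transport for auxiliary connections that are trivial in these coordinates and frames. The metric and $D$ are then independent of $b$ outside a compact subset of $\Sigma$. Let $\rho>0$ be a smooth function on $\Sigma$ equal to $1/y$ in the cusps, where consequently $dA=d\rho\wedge dx$.

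Let $\Diff^k$ denote the differential operators of order at most $k$ on $\Sigma$ whose coefficients, with respect to covariant differentiation, are bounded together with all their covariant derivatives. We allow coefficients in forms on $U$. Conjugation by a power of $\rho$ preserves $\Diff^k$. Since $\pa_x=\rho\cdot y\pa_x$, Lemma~\ref{l.model} gives the fact on which the proof is based:
\begin{equation}\label{short}
\bbA-d-D\in\rho\Diff^1,\qquad \cF-D^2\in\rho\Diff^1 .
\end{equation}

For an integer $s\ge0$, let $\cH^s$ be the domain of $(1+D^2)^s$, and let $\cH^{-s}$ be its dual. The norm of $\cH^s$ is equivalent to the sum of the $L^2$ norms of the covariant derivatives of order at most $2s$. To see this, apply the interior elliptic estimate on unit discs of the universal cover $\bbH$, and integrate over their centres in a fundamental domain. In particular, these spaces do not depend on $b$, and $\Diff^2$ maps $\cH^{s+1}$ to $\cH^s$ for all $s\in\bbZ$.

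\begin{lemma}\label{l.trace}
For every $s\in\bbZ$, multiplication by $\rho$ is of trace class from $\cH^{s+2}$ to $\cH^s$.
\end{lemma}
\begin{proof}
It suffices to show that $\rho^{1/2}:\cH^{s+1}\to\cH^s$ is Hilbert--Schmidt for every $s$, and by duality we may take $s\ge0$. On a unit disc of $\bbH$ centred above $z\in\Sigma$, the covering map is at most $C/\rho(z)$ to one. The Sobolev inequality on that disc therefore gives
\[
|(\nabla^E)^ju(z)|^2\le C\rho(z)^{-1}\|u\|^2_{\cH^{s+1}},\qquad j\le2s .
\]
For an orthonormal basis $(u_k)$ of $\cH^{s+1}$, it follows that $\sum_k|(\nabla^E)^ju_k(z)|^2\le C/\rho(z)$. All covariant derivatives of $\rho^{1/2}$ are $O(\rho^{1/2})$. Hence
\[
\sum_k\|\rho^{1/2}u_k\|^2_{\cH^s}\le C\operatorname{area}(\Sigma)<\infty.\qedhere
\]
\end{proof}

Let $\cB^k$ be the space of operators that are bounded $\cH^s\to\cH^{s-k}$ for all $s$. Let $\cS^k\subset\cB^k$ consist of those that are also of trace class $\cH^s\to\cH^{s-k-2}$ for all $s$. These norms make both into Fr\'echet spaces. The product of $Q\in\cB^j$ and $S\in\cS^k$, in either order, lies in $\cS^{j+k}$. If $j+k\le-2$, then
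\begin{equation}\label{cyclic}
\Tr(QS)=\Tr(SQ).
\end{equation}
Indeed, $S:\cH^0\to\cH^j$ is of trace class and $Q:\cH^j\to\cH^0$ is bounded. Moreover, the trace of an element of $\cS^{-2}$ is the same on every $\cH^s$: it is the limit of the traces of its compressions to the spectral subspaces $\{D^2\le\lambda\}$, on each of which all the norms are equivalent.

Adjoin to the forms on $U$ an odd variable $\sigma$ of degree one, to be used in \S\ref{s.small}. For such a form $Q$, let $Q'$ be its \textbf{part of positive degree on $U$}, where $\sigma$ is not counted. Let $\cA^k$ be the space of smooth $\cB^k$-valued forms $Q$ for which $Q'$ is a smooth $\cS^k$-valued form. Multiplication $\cA^j\times\cA^k\to\cA^{j+k}$ is continuous. By \eqref{cyclic}, the continuous map
\[
\Str'Q:=\Str(Q'),\qquad Q\in\cA^{-2},
\]
vanishes on the supercommutators $[\cA^j,\cA^k]$ with $j+k\le-2$. By \eqref{short} and Lemma~\ref{l.trace}, the operators $\bbA_t-d$, $\dot\bbA_t$ and $\bbA_t^2$ all belong to $\cA^1$.

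\begin{lemma}\label{l.heat}
Let $L=aD^2+F$, where $a>0$ and $F\in\cA^1$ is even and has no component of total degree zero. Then $e^{-tL}\in\cA^{-k}$ for all $k$ and all $t>0$, and $e^{-tL}=O(1+|\log t|)$ in $\cA^0$ for $t\le1$. If $a$ and $F$ depend smoothly on a parameter $s$, then so does $e^{-L}$, and
\begin{equation}\label{var}
\pa_s\Str'e^{-L}=-\Str'\big((\pa_sL)e^{-L}\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda$ stay at distance at least $c(1+|\lambda|)$ from the spectra of the operators $aD^2$, for some $c>0$. By the spectral theorem, $R=(\lambda-aD^2)^{-1}$ is $O(1)$ in $\cB^{-1}$ and $O((1+|\lambda|)^{-1})$ in $\cB^0$. The same holds for its derivatives, since $\pa_bR=R\,\pa_b(aD^2)R$. The series $(\lambda-L)^{-1}=\sum_jR(FR)^j$ is finite, so
\begin{equation}\label{res}
(\lambda-L)^{-1}=O(1)\ \text{ in }\cA^{-1},\qquad (\lambda-L)^{-1}=O\big((1+|\lambda|)^{-1}\big)\ \text{ in }\cA^0 .
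\end{equation}
Thus $-L$ generates a holomorphic semigroup on $L^2$. Integrating its Cauchy formula by parts $k\ge0$ times gives
\begin{equation}\label{contour}
e^{-tL}=\frac{k!}{(-t)^k}\,\frac1{2\pi i}\int e^{-t\lambda}(\lambda-L)^{-k-1}d\lambda ,
\end{equation}
where the contour is the boundary of the sector $|\arg(\lambda+1)|\le\pi/4$. This integral converges in $\cA^{-k-1}$, as do its derivatives in $s$. Taking $k=0$ gives the logarithmic bound. For $k\ge1$, cyclicity gives
\[
\pa_s\Str'(\lambda-L)^{-k-1}=(k+1)\Str'\big((\pa_sL)(\lambda-L)^{-k-2}\big),
\]
and \eqref{var} follows from \eqref{contour}.
\end{proof}

We can now define an even and an odd form on $U$ by
\[
\alpha(t)=\Str'e^{-\bbA_t^2},\qquad\beta(t)=\Str'\big(\dot\bbA_te^{-\bbA_t^2}\big).
\]
The trace of a trace class operator with smooth kernel is the absolutely convergent integral of the pointwise trace over the diagonal. The degree zero part of $\dot\bbA_te^{-\bbA_t^2}$ exchanges $E^+$ and $E^-$, so its pointwise supertrace vanishes. Hence $\beta(t)$ is the absolutely convergent integral of the whole pointwise supertrace of $\dot\bbA_te^{-\bbA_t^2}$. Renormalization does not change such an integral, so \emph{$\beta(t)$ is exactly the integrand of the last term of \eqref{main}}.

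\begin{proposition}\label{p.trans}
For all $t>0$, we have $\pa_t\alpha(t)=-d\beta(t)$.
\end{proposition}
\begin{proof}
The superconnection $\bbA_t$ commutes with the resolvent of its square, hence with $e^{-\bbA_t^2}$. With $Q=\dot\bbA_te^{-\bbA_t^2}$, formula \eqref{var} therefore gives $\pa_t\alpha=-\Str'[\bbA_t,Q]$. Since $\bbA_t-d\in\cA^1$, this equals $-\Str'(dQ)$, which is $-d\beta$ in degrees at least two. In lower degrees, $\alpha$ and $d\beta$ both vanish.
\end{proof}

\section{The large time limit}\label{s.large}

The resolvent of $D^2$ is norm continuous in $b$. By Proposition~\ref{p.zero}, after shrinking $U$ there is thus a constant $c>0$ such that the spectrum of $D^2$ lies in $\{0\}\cup[3c,\infty)$ for all $b$. The orthogonal projection $P$ onto $\ker D$ is the integral of the resolvent around $0$, so it is smooth in $b$. By definition, $\Ch(\Ind\db_\ell)$ is the Chern character form of the graded bundle $\ker D$ with the connection $\nabla_0=P\nabla P$.

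\begin{proposition}\label{p.large}
As $t\to\infty$,
\[
\alpha(t)=\big(\Str e^{-\nabla_0^2}\big)'+O(t^{-\frac12}),\qquad\beta(t)=O(t^{-\frac32}).
\]
\end{proposition}
\begin{proof}
The Riesz projection
\[
\Pi=\frac1{2\pi i}\oint_{|\lambda|=c}(\lambda-\cF)^{-1}d\lambda
\]
commutes with $\bbA$, and its degree zero part is $P$. In \eqref{contour} for $L=\cF$, deform the contour into this circle and the boundary of the sector $|\arg(\lambda-2c)|\le\pi/4$. By \eqref{res},
\[
e^{-t\cF}=\Pi e^{-t\cF}+O(e^{-ct})\quad\text{in every }\cA^{-k}.
\]
The even operator $G=\Pi P+(1-\Pi)(1-P)$ equals $1$ in degree zero, so it is invertible, and $GP=\Pi G$. Therefore $G^{-1}\bbA G$ commutes with $P$ and restricts to a superconnection $\bbB$ on the finite rank bundle $\ker D$. We have $\Pi e^{-t\cF}=Ge^{-t\bbB^2}PG^{-1}$. By \eqref{scale}, up to exponentially small terms,
\[
\alpha(t)=\delta_t\Str'e^{-t\bbB^2},\qquad
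\beta(t)=t^{-\frac12}\,\delta_t\Str'\big(PG^{-1}\dot\bbA_1GP\,e^{-t\bbB^2}\big).
\]
Since $DP=PD=0$, the operator $PG^{-1}DGP=P(G^{-1}-1)D(G-1)P$ has only components of degree at least two. The same is then true of $\bbB-\nabla_0$ and of $PG^{-1}\dot\bbA_1GP$. Consequently
\[
t\,\delta_t\bbB^2=\nabla_0^2+O(t^{-\frac12}),\qquad \delta_t(PG^{-1}\dot\bbA_1GP)=O(t^{-1}),
\]
and both estimates follow.
\end{proof}

\section{The small time limit}\label{s.small}

To treat $\alpha$ and $\beta$ together, put $\cG=\cF+\sigma\dot\bbA_1$. By \eqref{scale}, $t\,\delta_t\cG=\bbA_t^2+t\sigma\dot\bbA_t$. Applying \eqref{var} to $\bbA_t^2+st\sigma\dot\bbA_t$ for $0\le s\le1$, and using $\sigma^2=0$, we get
\begin{equation}\label{both}
\delta_t\Str'e^{-t\cG}=\alpha(t)-t\sigma\beta(t).
\end{equation}

\subsection{Reduction to short loops}

We recall the Hadamard construction \cite[\S2.5]{BGV} on the universal cover of $\Sigma$. Since $\cG-D^2$ has order one, $\cG$ is the Laplacian of a unique connection plus a potential, both with coefficients in forms. Let $\tau(z,z')$ be parallel transport for this connection along the geodesic from $z'$ to $z$. Let $v$ be the normal coordinate of $z$ centred at $z'$, and put $r=|v|$ and $\vartheta=\sinh r/r$. The heat coefficients are $\Phi_j(z,z')=\tau\Psi_j$, where $\Psi_0=\vartheta^{-1/2}$ and
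\begin{equation}\label{transport}
\Psi_j(v)=-\vartheta(v)^{-\frac12}\int_0^1s^{j-1}\big(\vartheta^{\frac12}\,\tau^{-1}\cG\tau\,\Psi_{j-1}\big)(sv)\,ds .
\end{equation}
They satisfy
\begin{equation}\label{error}
(\pa_t+\cG)\Big(\frac{e^{-r^2/4t}}{4\pi t}\sum_{j\le J}t^j\Phi_j\Big)=\frac{e^{-r^2/4t}}{4\pi t}\,t^J\,\cG\Phi_J .
\end{equation}

\begin{lemma}\label{l.coef}
For $r\le1$, the kernels $\Phi_j$ and $\rho(z)^{-1}\Phi_j'$ are bounded with all their derivatives. In a cusp, if $\Phi_j^e$ denotes the $j$th heat coefficient of $\cF_e$, then $\str\Phi_j-\str\Phi_j^e=O(\rho^a)$ for every $a$.
\end{lemma}
\begin{proof}
The $\Phi_j$ are obtained from the coefficients of $\cG$ on the unit disc about $z'$ by solving a linear differential equation along radii, and then by finitely many differentiations, products and radial integrations. For a given metric, this procedure is bounded and Lipschitz on $C^\infty$-bounded sets of coefficients. All these discs are isometric, and $\rho$ varies by a bounded factor on each.

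By \eqref{short}, $\cG$ differs from $D^2+\frac12\sigma D$ by an element of $\rho\Diff^1$. Comparing these two operators gives the first assertion. For the second, Lemma~\ref{l.model} lets us compare $\cG$ with $\cF_e+\sigma(\frac12D+\frac e{8y}c_1)$. As $\cF_e$ is diagonal and the operator multiplying $\sigma$ is off-diagonal, the terms containing $\sigma$ in its heat coefficients are off-diagonal and have supertrace zero.
\end{proof}

Let $\chi(r)$ be a smooth cutoff equal to $1$ near $0$ and supported in $[0,r_0]$. The injectivity radius is bounded below on compact subsets of $\Sigma$. So we can choose $r_0<\frac14$ such that every nontrivial geodesic loop of length at most $r_0$ lies in a cusp. Such a loop lifts to the segment from $z$ to $z+m$, for some integer $m\ne0$, and its length is $2\operatorname{arcsinh}(|m|\rho/2)$. Put
\[
g_t(u)=\chi(r)\frac{e^{-r^2/4t}}{4\pi t},\qquad r=2\operatorname{arcsinh}\frac{|u|}2 .
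\]

\begin{lemma}\label{l.loops}
For $J$ large, depending on the number of derivatives in $b$ considered,
\[
\delta_t\Str'e^{-t\cG}=I(t)+\sum_{\nu=1}^nC_\nu(t)+O(t^{\frac12})\qquad(t\to0),
\]
where
\begin{align*}
I(t)&=\frac1{4\pi t}\sum_{j\le J}t^j\,\delta_t\int_\Sigma\str\Phi_j'(z,z)\,dA,\\
C_\nu(t)&=\sum_{m\ne0}\sum_{j\le J}t^j\,\delta_t\int_0^1\!\!\int_0^\infty g_t(m\rho)\,\str\Phi_j'(z+m,z)\,d\rho\,dx ,
\end{align*}
and $z=x+i/\rho$ in the second line is the coordinate of the $\nu$th cusp.
\end{lemma}
\begin{proof}
The kernel $\chi(r)(4\pi t)^{-1}e^{-r^2/4t}\sum_{j\le J}t^j\Phi_j$ is invariant under the covering group. Its locally finite sum over that group is the kernel of an operator $Q_t$ on $\Sigma$. For a smooth compactly supported section $u$, the section $Q_tu$ is again compactly supported and tends to $u$ as $t\to0$. With $R_t=(\pa_t+\cG)Q_t$, differentiating $e^{-(t-s)\cG}Q_su$ in $s$ therefore gives
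\begin{equation}\label{duhamel}
Q_t-e^{-t\cG}=\int_0^te^{-(t-s)\cG}R_s\,ds .
\end{equation}

By Schur's test and integration by parts, an invariant kernel supported in $r\le1$ induces an operator between any two of the spaces $\cH^s$, with norm controlled by the suprema of finitely many derivatives of the kernel on the cover. We apply this to $Q_t$, $\rho^{-1}Q_t'$, $R_t$ and $\rho^{-1}R_t'$, using Lemma~\ref{l.coef} and \eqref{error}. Together with Lemma~\ref{l.trace}, it shows that $Q_t\in\cA^{-2}$. It also shows that $R_t=O(t^a)$ in any given seminorm of $\cA^{-2}$, for any given $a$, once $J$ is large. Here the terms containing derivatives of $\chi$ are exponentially small.

The bound on $e^{-t\cG}$ in $\cA^0$ from Lemma~\ref{l.heat} is integrable at $t=0$. So \eqref{duhamel} yields $\Str'e^{-t\cG}=\Str'Q_t+O(t^a)$, and applying $\delta_t$ costs only a fixed power of $t$. Finally, integrate the kernel of $Q_t'$ over the diagonal. The identity element gives $I(t)$. By the choice of $r_0$, the other elements give the $C_\nu(t)$.
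\end{proof}

\subsection{The constant loops}

Bismut's local theorem (\cite{Bismut}; \cite[\S10.4, Theorem 10.23]{BGV}) says the following for a family of surfaces with a Clifford module and a Clifford connection. If $\Phi_j$ are the heat coefficients of the square of the Bismut superconnection, then the formal series in $t^{1/2}$
\[
\frac1{4\pi t}\sum_jt^j\,\delta_t\str\Phi_j(z,z)\,dA
\]
has no negative powers. Its constant term, after applying $(2\pi i)^{-N/2}$ on the base, is the part of vertical degree two of $\widehat A(M/B)\Ch(E/S)$. This is an identity between expressions in the jets of the data at one point, so compactness of the fibres plays no role in it.

We apply it to the family $M\times\bbR_+\to B\times\bbR_+$ whose fibre metric over $(b,s)$ is the hyperbolic metric divided by $s$. By the local computation in \cite[\S10.5]{BGV}, its Bismut superconnection has square $\bbA_s^2+ds\,\dot\bbA_s$, and its characteristic form is pulled back from $M$. At $s=1$, with $\sigma=ds$, this square is $\cG$. Now $I(t)$ is a finite sum of powers of $t^{1/2}$, with coefficients that are smooth in $b$ by Lemma~\ref{l.coef}. Using \eqref{todd}, we conclude that $I(t)=I_0+O(t^{1/2})$, where $I_0$ does not contain $\sigma$ and
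\begin{equation}\label{identity}
(2\pi i)^{-\frac N2}I_0=\Big(\int_{M/B}\Ch(T_v^{-\ell})\Td(T_v)\Big)' .
\end{equation}

\subsection{The loops around a cusp}

The operator $\cF_e$ commutes with translations in $x$, and the change of variable $z\mapsto z/\lambda$ turns it into $\cF_{e/\lambda}$. Treating $\epsilon$ as a formal commuting variable, we therefore have
\begin{equation}\label{homog}
\str\Phi_j^e(z+m,z)=\str\Phi_j^{\epsilon}(i+u,i),\qquad \epsilon=\rho e,\quad u=m\rho .
\end{equation}
Say that a series $\sum_k\epsilon^kf_k$ of smooth functions of $u$, or of $v$, has \textbf{weight at least $w$} if each $f_k$ vanishes at the origin to order at least $w+k$. In other words, $u$ and $v$ count for $1$, and $\epsilon$ counts for $-1$.

\begin{lemma}\label{l.weight}
Up to terms of weight at least $2-2j$, the series $\str\Phi_j^\epsilon(i+u,i)$ equals $iu\exp(-\epsilon u/4)$ if $j=0$, and vanishes if $j\ge1$.
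\end{lemma}
\begin{proof}
By \eqref{Fmodel}, the connection associated with $\cF_\epsilon$ is
\[
d-i\kappa\frac{dx}y+\frac\epsilon4\,\frac{dx}{y^2}.
\]
On the geodesic from $i$ to $i+u$ we have $y=1+O(u^2)$, so the integrals of $dx/y$ and $dx/y^2$ along it are both $u+O(u^3)$. Up to terms of weight at least $2$, it follows that
\[
\tau=(1+i\kappa u)\exp(-\epsilon u/4),\qquad\str\tau=iu\exp(-\epsilon u/4),
\]
because $\str1=0$ and $\str\kappa=1$. As $\Psi_0=1+O(|v|^2)$, this settles the case $j=0$.

In the frame given by $\tau$, the connection form is $\kappa a_1+\epsilon a_2$, where $a_1,a_2$ are scalar one-forms vanishing at $v=0$. The term of the potential containing $\epsilon$ is scalar as well, by \eqref{Fmodel}, and the metric is Euclidean up to $O(|v|^2)$. Hence
\[
\tau^{-1}\cF_\epsilon\tau=-\pa_{v_1}^2-\pa_{v_2}^2+V_1+V_0 ,
\]
where $V_1$ is scalar and lowers weights by at most one, and $V_0$ does not lower weights. Explicitly, $V_1$ collects the scalar terms $\epsilon\,O(|v|)\pa_v$ and $\epsilon\,O(1)$. The radial integration in \eqref{transport} preserves weights and scalar functions. By induction, for $j\ge1$,
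\[
\Psi_j=(\text{scalar of weight at least }1-2j)+(\text{weight at least }2-2j).
\]
Since $\tau$ has weight at least $0$ and $\str\tau$ has weight at least $1$, the series $\str(\tau\Psi_j)$ has weight at least $2-2j$.
\end{proof}

\begin{proposition}\label{p.cusp}
As $t\to0$, we have $C_\nu(t)=C_{\nu,0}+O(t^{1/2})$, where $C_{\nu,0}$ does not contain $\sigma$ and
\[
(2\pi i)^{-\frac N2}C_{\nu,0}=-\Big(\frac1{2\tanh(e_\nu/2)}-\frac1{e_\nu}\Big).
\]
\end{proposition}
\begin{proof}
Since $|u|=r+O(r^3)$, a Gaussian integral gives, for $a\ge0$ and uniformly in $m\ne0$,
\begin{equation}\label{gauss}
\int_0^\infty g_t(m\rho)\,\rho^a\,d\rho=\frac{(4t)^{\frac{a-1}2}\,\Gamma\big(\frac{a+1}2\big)}{2\pi\,|m|^{a+1}}\,\big(1+O(t)\big).
\end{equation}
Taking $a$ large and using Lemma~\ref{l.coef}, we may replace $\Phi_j$ by $\Phi_j^e$ in $C_\nu(t)$, with an error smaller than any power of $t$. We then use \eqref{homog}. Only the finitely many nonzero powers $\epsilon^k$ with $k\ge1$ occur, since we keep the part of positive degree, and $\delta_t$ multiplies $\epsilon^k$ by $t^{-k}$.

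By \eqref{gauss}, a term $\epsilon^kO(|u|^l)$ of $\str\Phi_j^\epsilon$, with $l\ge0$, contributes
\[
O\big(|m|^{-k-1}\,t^{(2j+l-k-1)/2}\big).
\]
The remainders in Lemma~\ref{l.weight} have $l-k\ge2-2j$. As $k\ge1$, their sum over $m$ is $O(t^{1/2})$.

It remains to consider $iu\exp(-\epsilon u/4)$. By \eqref{gauss} with $a=2k+1$, its $k$th term contributes
\[
\frac{i\,(-e)^k\,m^{k+1}}{(4t)^k\,k!}\int_0^\infty g_t(m\rho)\,\rho^{2k+1}d\rho=\frac i{2\pi}\,\frac{(-e)^k}{m^{k+1}}\,\big(1+O(t)\big).
\]
The operator $(2\pi i)^{-N/2}$ replaces $e$ by $e/2\pi i$. Hence
\[
(2\pi i)^{-\frac N2}C_{\nu,0}=-\sum_{m\ne0}\sum_{k\ge1}\frac{(-e)^k}{(2\pi im)^{k+1}}
=-\sum_{m\ne0}\Big(\frac1{2\pi im+e}-\frac1{2\pi im}\Big).
\]
The last sum is Euler's partial fraction expansion of $\frac12\coth\frac e2-\frac1e$.
\end{proof}

\section{The local index formula}\label{s.formula}

Putting the two limits together gives the theorem of Albin and Rochon \cite[Theorem 1]{AR2}, along with the convergence of its transgression term without renormalization.

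\begin{theorem}\label{thm}
Let $2g+n\ge3$ and $\ell\in\bbZ$. Let $\bbA_t$ be the rescaled Bismut superconnection of $\sqrt2(\db_\ell+\db_\ell^*)$ for the hyperbolic metrics and the canonical connection on $\cT_{g,n}\to T_{g,n}$. Then the fibre integral defining $\Str(\dot\bbA_te^{-\bbA_t^2})$ converges absolutely. This form is $O(t^{-1/2})$ as $t\to0$ and $O(t^{-3/2})$ as $t\to\infty$, locally uniformly with all derivatives on $T_{g,n}$. The following identity of smooth forms holds:
\begin{multline*}
\Ch(\ker\db_\ell)-\Ch(\ker\db_\ell^*)=\int_{\cT_{g,n}/T_{g,n}}\Ch(T_v^{-\ell})\Td(T_v)+\frac n2\sign\Big(\frac12-\ell\Big)\\
-\sum_{\nu=1}^n\Big(\frac1{2\tanh(e_\nu/2)}-\frac1{e_\nu}\Big)
-(2\pi i)^{-\frac N2}\,d\int_0^\infty\Str\big(\dot\bbA_te^{-\bbA_t^2}\big)dt .
\end{multline*}
\end{theorem}
\begin{proof}
Absolute convergence was shown in \S\ref{s.tr}, and the degree zero part of the identity is Proposition~\ref{p.zero}. By \eqref{both}, Lemma~\ref{l.loops}, \eqref{identity} and Proposition~\ref{p.cusp},
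\[
\alpha(t)-t\sigma\beta(t)=I_0+\sum_\nu C_{\nu,0}+O(t^{\frac12})\qquad(t\to0).
\]
The limit does not contain $\sigma$. So it is the limit of $\alpha(t)$, and $\beta(t)=O(t^{-1/2})$. Together with Proposition~\ref{p.large}, this allows us to integrate Proposition~\ref{p.trans} over $(0,\infty)$ and to take $d$ outside the integral:
\[
\big(\Str e^{-\nabla_0^2}\big)'=I_0+\sum_\nu C_{\nu,0}-d\int_0^\infty\beta(t)\,dt .
\]
Applying $(2\pi i)^{-N/2}$ gives the part of the identity of positive degree.
\end{proof}

The version on the moduli space given in \cite{AR2} follows at once.

\begin{corollary}
The identity of Theorem~\ref{thm} holds on the orbifold $\cM_{g,n}$. Its fibre integral equals
\[
\sum_{m\ge1}\frac{B_m(\ell)}{m!}\,k_{m-1},\qquad k_m=\int_{\cT_{g,n}/T_{g,n}}\Big(\frac\omega{2\pi}\Big)^{m+1},
\]
where the $B_m(\ell)$ are the Bernoulli polynomials and the $k_m$ are the Mumford--Morita forms.
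\end{corollary}
\begin{proof}
Each term is determined by the complex structure of the family and the hyperbolic metrics, so it is invariant under the modular group. With $X=\omega/2\pi$ the Chern form of $K$, we have $\Ch(T_v^{-\ell})\Td(T_v)=Xe^{\ell X}/(e^X-1)$, which is the generating series of the $B_m(\ell)$. The integrals converge by \eqref{omega}.
\end{proof}

\end{document}
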